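\documentclass[twocolumn,pra,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Equation of state of the one-dimensional Bose-Bose gas beyond the Gaussian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the finite-temperature equation of state of one-dimensional Bose-Bose gases including the interactions between quasiparticles. At weak coupling the complete two-loop free energy is a convergent double integral, valid for unequal densities and couplings throughout the quasicondensate regime. Its classical limit is evaluated in closed form. At low temperature and arbitrary coupling, the $T^2$ phonon pressure is followed by a term $-\mathcal A\,T^4\ln(T_0/T)$, which is absent from the Gaussian theory and asymptotically exceeds its $T^4$ term. The coefficient $\mathcal A$ is a weighted sum of squares fixed by the ground-state energy and the superfluid drag. It vanishes for a single component, and it is positive in a weakly coupled mixture with any nonzero interspecies coupling. For symmetric quantum droplets we also calculate the constant under the logarithm.
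\end{abstract}

\maketitle

\section{Introduction}

The single-component Bose gas in one dimension (1D) is exactly solvable at zero and at finite temperature \cite{LL,YY}. Its low-energy physics is that of a Luttinger liquid \cite{Haldane}, whose thermal pressure starts with a universal $T^2$ term \cite{CFT}.

A generic Bose-Bose mixture has no exact solution. Interest in it grew with the prediction of self-bound droplets \cite{Petrov,PA}. Chiquillo \cite{Chiquillo} derived its one-loop equation of state at zero and finite temperature. In 1D, with $\hbar=m=k_B=1$ and mean-field sound velocities $c_\alpha$, the thermal pressure found there is
\begin{equation}
P^{(T)}=\sum_\alpha\Big(\frac{\pi T^2}{6c_\alpha}-\frac{\pi^3T^4}{120c_\alpha^5}+\dots\Big).
\label{gauss}
\end{equation}
The ground state has since been studied by quantum Monte Carlo methods \cite{Drag,Liquid} and with corrected sound velocities \cite{Ota}. Self-consistent two-loop approximations have appeared for the ground states of the three-dimensional mixture \cite{Chen} and of the single 1D gas \cite{Zhang}. The most complete account of the thermodynamics of the 1D liquid that we know of is Ref.~\cite{DeRosi}. It treats the Bogoliubov quasiparticles as independent, so its low-temperature series has the form (\ref{gauss}).

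Our tools come from earlier work. Collective variables are due to Bogoliubov and Zubarev \cite{BZ} and have been applied to a single species at finite temperature \cite{Vakarchuk}. Pereira and Sela \cite{PS} related the cubic couplings of a two-component Luttinger liquid to thermodynamic derivatives and studied the decay of a charge boson into counterpropagating spin bosons. Related decays occur in Bose mixtures \cite{Recati}. Logarithms are known in the phonon dispersion of three-dimensional superfluids \cite{Escobedo}. They also occur in the specific heat of 1D fermions \cite{Chubukov}, where they come from marginal backscattering, a different mechanism from ours.

In this work we go beyond Eq.~(\ref{gauss}) in two ways. We derive the two-loop equation of state at finite temperature, Eqs.~(\ref{f2}) and (\ref{pressure}). We then show, at arbitrary coupling, that the low-temperature expansion contains a $T^4\ln T$ term, and we obtain its exact coefficient, Eqs.~(\ref{main})--(\ref{A2}). To our knowledge both results are new. The two derivations are independent and agree where both apply. They use perturbation theory and effective field theory, with remainders estimated by power counting. The three-dimensional gas is not treated.

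\section{Collective-variable description of the Bose-Bose mixtures}

We consider $N_i$ bosons of species $i=1,2$ on a ring of length $L$, with densities $n_i=N_i/L$ and unit mass. They interact through $g_{ij}\delta(x)$, where the matrix $g$ is positive definite. At intermediate stages $g_{ij}$ is multiplied in momentum space by a smooth, rapidly decreasing form factor, equal to one at $k=0$. We do not display this factor, and we remove it in Sec.~\ref{sec:two}.

The collective variables are $\rho_{ik}=N_i^{-1/2}\sum_l e^{-ikx_{il}}$ with $k\neq0$. Writing $\partial_{ik}=\partial/\partial\rho_{ik}$, the chain rule turns the kinetic energy of species $i$ into
\begin{equation}
\sum_k\frac{k^2}{2}(\rho_{ik}-\partial_{i,-k})\partial_{ik}
+\sum_{k+q\neq0}\frac{kq}{2\sqrt{N_i}}\,\rho_{i,k+q}\partial_{ik}\partial_{iq}.
\end{equation}
Products of at most $N_i$ of the $\rho_{ik}$ form a basis of the symmetric wave functions. The variables can therefore be treated as independent at each order in $1/N_i$, after which we let $L\to\infty$ term by term. The operator is not Hermitian in these variables, but traces are unaffected.

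The interaction is quadratic in $\rho$, with the matrix $M_{ij}=\sqrt{n_in_j}\,g_{ij}$. We write $M=O\,\mathrm{diag}(c_\alpha^2)\,O^{\rm T}$ with $O$ orthogonal, and set $\rho_{\alpha k}=\sum_iO_{i\alpha}\rho_{ik}$. Up to a nonextensive constant, $H=Lf_0+H_2+H_3$, where $f_0=\frac12\sum g_{ij}n_in_j$ and
\begin{align}
H_2&=\sum_{\alpha,k}\Big[\frac{k^2}{2}(\rho_{\alpha k}-\partial_{\alpha,-k})\partial_{\alpha k}
+\frac{c_\alpha^2}{2}(\rho_{\alpha k}\rho_{\alpha,-k}-1)\Big],\nonumber\\
H_3&=\frac1{2\sqrt L}\sum t_{\alpha\beta\gamma}\,kq\,\rho_{\gamma,k+q}\,\partial_{\alpha k}\partial_{\beta q}.
\end{align}
There is no quartic term. The only coupling is the symmetric tensor
\begin{equation}
t_{\alpha\beta\gamma}=\sum_i n_i^{-1/2}O_{i\alpha}O_{i\beta}O_{i\gamma}.
\end{equation}

By the symmetric mixture we mean $n_1=n_2=n/2$ and $g_{11}=g_{22}=g$. It has a density mode and a spin mode, with $c_{d,s}^2=n(g\pm g_{12})/2$. Its nonzero couplings are $t_{ddd}=t_{dss}=n^{-1/2}$ and their permutations.

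\section{Gaussian approximation}

For each branch let $E=|k|\sqrt{c_\alpha^2+k^2/4}$ and $S=k^2/2E$. We introduce a sign $\eta=\pm$ and the abbreviations
\begin{equation}
\omega=\eta E,\quad u=\frac{\omega}{k},\quad z=u+\frac k2,\quad \bar z=u-\frac k2,
\end{equation}
so that $z\bar z=c_\alpha^2$. Let $B^+_k=b_k$ and $B^-_k=b^\dagger_{-k}$ be Bose operators. The substitution
\begin{equation}
\rho_k=\sqrt S\sum_\eta B_k^\eta,\qquad k\,\partial_{-k}=\sqrt S\sum_\eta zB^\eta_k
\label{bog}
\end{equation}
preserves the commutators and gives
$H_2=\sum[E(b^\dagger b+\frac12)-k^2/4-c_\alpha^2/2]$.
The one-loop free-energy density is then the known one \cite{PA,Chiquillo,DeRosi},
\begin{equation}
f_1=\sum_\alpha\Big[-\frac{2c_\alpha^3}{3\pi}+T\int\frac{dk}{2\pi}\ln\big(1-e^{-E/T}\big)\Big].
\end{equation}

\section{Two-loop corrections}
\label{sec:two}

We label the legs of the vertex by $j=1,2,3$. They carry branches $\alpha,\beta,\gamma$, signs $\eta_j$, and nonzero momenta with $k_1+k_2+k_3=0$. The three operators commute, since no two momenta are opposite. Equation (\ref{bog}) gives
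\begin{equation}
H_3=\frac1{6\sqrt L}\sum t_{\alpha\beta\gamma}\sqrt{S_1S_2S_3}\;Z\,B_1B_2B_3,
\end{equation}
with $Z=\sum_{i<j}z_iz_j$. The conjugate legs have $(k_j,\eta_j)$ reversed and carry $\bar Z=\sum_{i<j}\bar z_i\bar z_j$. Momentum conservation gives $Z=W-\Omega/2$ and $\bar Z=W+\Omega/2$, where
\begin{equation}
W=\sum_{i<j}u_iu_j-\frac18\sum_jk_j^2,\qquad \Omega=\sum_j\omega_j.
\end{equation}

The second-order free-energy density is $f_2=-(2L)^{-1}\int_0^{1/T}d\tau\langle H_3(\tau)H_3\rangle$. There are six Wick contractions, and each leg contributes
\begin{equation}
\langle B_j(\tau)B_j^\dagger\rangle=\frac{e^{\omega_j(1/2T-\tau)}}{2\sinh(E_j/2T)}.
\end{equation}
Integrating over $\tau$, and writing $\int_k=\int dk_1dk_2/(2\pi)^2$, we obtain
\begin{align}
f_2=-\frac1{48}\int_k&\sum_{\alpha\beta\gamma}t^2_{\alpha\beta\gamma}\sum_{\eta_1\eta_2\eta_3}
\Big(W^2-\frac{\Omega^2}4\Big)\nonumber\\
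&\times\frac{\sinh(\Omega/2T)}{\Omega}\prod_{j=1}^3\frac{S_j}{\sinh(E_j/2T)}.
\label{f2}
\end{align}
The integrand is finite at $k_j=0$ and on the resonances $\Omega=0$, so neither an infrared cutoff nor a principal value is needed.

The contact limit requires care. Takahashi \cite{Takahashi} found that a direct use of the contact potential in these variables misses the exact single-species energy, a difficulty later addressed by Hiroike and by Nishiyama. We therefore split $f_2=e_2+f_2^{(T)}$ and remove the form factor separately in each part.

At $T=0$ only equal signs $\eta_j$ survive. Taking them all positive,
\begin{equation}
e_2=-\frac16\sum t^2_{\alpha\beta\gamma}\int_k\Big[S_1S_2S_3\frac{Z\bar Z}{\Omega}+\sum_{i<j}S_i\bar z_iS_j\bar z_j\Big].
\label{e2}
\end{equation}
The last sum has been added by hand. At finite range it integrates to zero, because each term is a product of odd integrable functions of independent momenta. Since $Z\bar Z/\Omega=\bar Z^2/\Omega-\bar Z$, the bracket equals
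\begin{equation}
S_1S_2S_3\bar Z^2/\Omega+\sum_{i<j}(1-S_l)S_i\bar z_iS_j\bar z_j,
\end{equation}
where $l$ is the third leg. At large $k$ we have $\bar z=O(1/k)$ and $1-S=O(1/k^2)$, uniformly in the range. Thus Eq.~(\ref{e2}) converges absolutely and holds for contact interactions.

The thermal part $f_2^{(T)}$ is Eq.~(\ref{f2}) with the $T=0$ integrand subtracted. The difference decays exponentially, except along the strips where one momentum, say $k_3$, stays finite and $\eta_1=\eta_2$. By symmetry we take these two signs positive. The difference is then a Bose factor of leg 3 times $S_1S_2S_3(\bar Z^2/\Omega-\bar Z)$. The only term decaying more slowly than $k_1^{-2}$ is proportional to $\bar z_3(c_\alpha^2-c_\beta^2)/k_1$, and it cancels in the sum over $\alpha,\beta$. Hence $f_2^{(T)}$ also converges absolutely in the contact limit.

We can test this limit on one species. Setting $c=1$ and substituting $|k_j|=2\sinh\theta_j$, one finds
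\begin{align}
S_1S_2S_3\frac{Z\bar Z}{\Omega}=\sum_{i<j}\Big[&\frac{(1-S_i)(1-S_j)}4-\frac1{4u_iu_j}\nonumber\\
&+\frac{\bar z_i}{2u_j}+\frac{\bar z_j}{2u_i}\Big].
\end{align}
Since $\int dk\,(1-S)=4$, the first term contributes $3/\pi^2$ to the integral in Eq.~(\ref{e2}). All other terms of that integral are products of odd functions, and for each pair their sum tends to $2/k_ik_j$. They integrate to zero over the square $|k_i|,|k_j|<\Lambda$. The symmetric domain $\max_j|k_j|<\Lambda$ omits two corners of this square, in each of which $\int dk_idk_j/k_ik_j=\pi^2/6$. These terms therefore contribute $-1/2$, and
\begin{equation}
e_2=g^2n\Big(\frac1{12}-\frac1{2\pi^2}\Big).
\end{equation}
This is the exact Lieb-Liniger coefficient \cite{Takahashi}.

A Legendre transformation now gives the two-loop pressure,
\begin{align}
P(\mu,T)={}&\frac12\sum_{ij}\mu_i(g^{-1})_{ij}\mu_j-f_1-f_2\nonumber\\
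&+\frac12\sum_{ij}\frac{\partial f_1}{\partial n_i}(g^{-1})_{ij}\frac{\partial f_1}{\partial n_j},
\label{pressure}
\end{align}
where the right-hand side is evaluated at $n_i=\sum_j(g^{-1})_{ij}\mu_j$. For comparable densities and velocities, the expansion parameters are $c/n$ and $T/nc$.

\section{Finite-temperature results}
\label{sec:T}

We first consider the classical regime $c^2\ll T\ll nc$. The second line of Eq.~(\ref{f2}) becomes $T^2/(2u_1^2u_2^2u_3^2)$. Let $c_j$ be the velocity of leg $j$. The average over signs of $W^2-\Omega^2/4$ is
\begin{equation}
\sum_iu_i^2(c_j^2+c_l^2-c_i^2)+\sum_ic_i^4-\sum_{i<j}c_i^2c_j^2,
\end{equation}
where $j,l$ in the first sum are the other two legs. The Fourier transform of $1/u^2$ is $e^{-2c|x|}/c$. Hence $\int_k(u_ju_l)^{-2}=1/c_jc_l$ and $\int_k(u_1u_2u_3)^{-2}=1/[c_1c_2c_3(c_1+c_2+c_3)]$. Collecting terms,
\begin{equation}
f_2=-\frac{T^2}{12}\sum_{\alpha\beta\gamma}t^2_{\alpha\beta\gamma}
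\frac{(c_\alpha c_\beta+c_\beta c_\gamma+c_\gamma c_\alpha)^2}{c_\alpha c_\beta c_\gamma(c_\alpha+c_\beta+c_\gamma)}.
\label{classical}
\end{equation}
For the symmetric mixture this reads
\begin{equation}
f_2=-\frac{T^2}{4n}\Big[1+\frac{(c_s+2c_d)^2}{c_d(2c_s+c_d)}\Big].
\end{equation}

For one species, $\partial f_1/\partial n=Tc/2n$ in this regime, and Eqs.~(\ref{pressure}) and (\ref{classical}) give a two-loop pressure $3gT^2/8\mu$. This can be checked with the transfer operator of the classical field \cite{Scalapino}. There $-P$ is the lowest eigenvalue of $-\frac12T^2\nabla^2-\mu r^2+\frac12gr^4$ in the plane. The quartic, cubic and centrifugal corrections around the minimum add up to $(\frac3{32}-\frac{11}{32}-\frac18)gT^2/\mu=-3gT^2/8\mu$, as required.

We now turn to $T\ll c^2$. When all three momenta are of order $T/c$, $W$ is constant and Eq.~(\ref{f2}) scales as $T^4$. Larger terms require one thermal leg and two legs of much higher momentum. We relabel so that the thermal leg is leg 3, with branch $\alpha$, and legs 1 and 2 carry $\beta$ and $\gamma$. These regions contribute
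\begin{align}
&\sum_\alpha\int\frac{dk}{2\pi}\,\frac{S_\alpha(k)\,\Pi_\alpha(k)}{e^{E_\alpha/T}-1},\label{shift}\\
\Pi_\alpha&=-\frac12\sum_{\beta\gamma}t^2_{\alpha\beta\gamma}\sum_{\eta_3}\int\frac{dk_1}{2\pi}S_1S_2\frac{W^2-\Omega^2/4}{\Omega},
\label{Pi}
\end{align}
with $\eta_1=\eta_2=+$. Thus $\Pi_\alpha$ is the shift of $E_\alpha^2/k^2$.

At $k=0$ let $w=|u_1|+|u_2|$. Then $\Omega=|k_1|w$, and the average of $W^2-\Omega^2/4$ over $\eta_3$ is $c_\beta^2c_\gamma^2+c_\alpha^2(c_\beta^2-c_\gamma^2)^2/w^2$. The measure becomes $S_1S_2\,d|k_1|/\Omega=dw/w^2$, so that
\begin{equation}
\Pi_\alpha(0)=-\sum_{\beta\gamma}t^2_{\alpha\beta\gamma}\frac{3c_\beta^2c_\gamma^2+c_\alpha^2(c_\beta-c_\gamma)^2}{3\pi(c_\beta+c_\gamma)}.
\end{equation}
The $T^2$ term of $f_2$ replaces $c_\alpha^2$ by $c_\alpha^2+\Pi_\alpha(0)$ in $-\pi T^2/6c_\alpha$. For the spin mode of the symmetric mixture, the second term of the numerator reproduces the known drag density $\rho_D=(c_s-c_d)^2/[6\pi(c_s+c_d)]$ \cite{Fil,Drag}.

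The next term is not analytic. For $k_3=k\ll k_1=q\ll c$, legs 1 and 2 move in opposite directions. With $u_3=c_\alpha$ we have $S_1S_2=q(q+k)/4c_\beta c_\gamma$ and $\Omega=(c_\beta+c_\gamma)q+(c_\alpha+c_\gamma)k$. The large-$q$ expansion of $q(q+k)/\Omega$ contains the term $-\Gamma_{\alpha\beta\gamma}k^2/q$, where
\begin{equation}
\Gamma_{\alpha\beta\gamma}=\frac{(c_\beta-c_\alpha)(c_\alpha+c_\gamma)}{(c_\beta+c_\gamma)^3}.
\end{equation}
The other signs of $u_3$ and $q$ give equal contributions after the sum over $\beta,\gamma$. Therefore
\begin{align}
S_\alpha\Pi_\alpha&\supset\frac{|k|^3}{\pi}\ln\frac{c}{|k|}\sum_{\beta\gamma}\lambda^2_{\alpha\beta\gamma}\Gamma_{\alpha\beta\gamma},\\
\lambda_{\alpha\beta\gamma}&=t_{\alpha\beta\gamma}\frac{c_\alpha c_\beta-c_\beta c_\gamma-c_\gamma c_\alpha}{\sqrt{8c_\alpha c_\beta c_\gamma}}.
\label{lweak}
\end{align}
Inserting this in Eq.~(\ref{shift}) and using $\int_0^\infty x^3dx/(e^x-1)=\pi^4/15$, we find that $f_2$ contains $\mathcal A\,T^4\ln(c^2/T)$, with
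\begin{equation}
\mathcal A=\frac{\pi^2}{15}\sum_{\alpha\beta\gamma}\frac{\lambda^2_{\alpha\beta\gamma}\Gamma_{\alpha\beta\gamma}}{c_\alpha^4}.
\label{A}
\end{equation}

\section{Low-temperature equation of state at arbitrary coupling}

We now show that Eq.~(\ref{A}) holds at any coupling, with exact velocities and vertices. We assume that the ground state is a Luttinger liquid with one gapless mode per species and is invariant under parity and time reversal. The masses and the number of species are arbitrary in this section.

Backscattering operators oscillate in space and can be ignored unless the densities are commensurate. In that case an operator of scaling dimension $\Delta$ contributes a term $T^{2\Delta-2}$. We assume $\Delta>3$, which is amply satisfied at weak coupling, where $\Delta\propto n/c$.

With uniform phase gradients $p_i$, the ground-state energy density is
\begin{equation}
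e(n)+\frac12\sum_{ij}D_{ij}(n)p_ip_j+O(p^4).
\label{exact}
\end{equation}
For two species of unit mass, $D_{ii}=n_i-\rho_D$ and $D_{12}=\rho_D$, where $\rho_D$ is the Andreev-Bashkin drag.

The low-energy Hamiltonian is a local expansion in $\delta n_i$, $p_i$ and their derivatives. Parity and time reversal exclude all dimension-three terms that contain a derivative, apart from total derivatives. The remaining terms of dimensions two and three survive for uniform fields, whose values are conserved quantum numbers. They are therefore the Taylor coefficients of Eq.~(\ref{exact}), as in Ref.~\cite{PS}.

The Hessian $e''$ and the matrix $D$ are positive definite. Hence there is a real matrix $R$ such that
\begin{equation}
R^{\rm T}e''R=R^{-1}D(R^{-1})^{\rm T}=\mathrm{diag}(c_\alpha).
\end{equation}
From here on, $c_\alpha$ denotes these exact sound velocities. We introduce chiral currents by
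\begin{align}
\delta n_i&=2^{-1/2}\textstyle\sum_\alpha R_{i\alpha}(J_{\alpha+}+J_{\alpha-}),\nonumber\\
p_i&=2^{-1/2}\textstyle\sum_\alpha (R^{-1})_{\alpha i}(J_{\alpha+}-J_{\alpha-}).
\end{align}
With $a=(\alpha,\pm)$ and $v_a=\pm c_\alpha$, the Hamiltonian density is
\begin{equation}
\mathcal H=\sum_a\frac{|v_a|}2J_a^2+\frac16\sum_{abc}\Lambda_{abc}J_aJ_bJ_c+\dots.
\end{equation}
Only the vertex $\lambda_{\alpha\beta\gamma}\equiv\Lambda_{\alpha+,\beta+,\gamma-}$ and its mirror image will matter. It is
\begin{equation}
\lambda_{\alpha\beta\gamma}=\frac{\tilde e_{\alpha\beta\gamma}+\tilde D_{\gamma|\alpha\beta}-\tilde D_{\alpha|\beta\gamma}-\tilde D_{\beta|\gamma\alpha}}{\sqrt8},
\label{lexact}
\end{equation}
where, with $\partial_i=\partial/\partial n_i$,
\begin{align}
\tilde e_{\alpha\beta\gamma}&=\textstyle\sum_{ijl}R_{i\alpha}R_{j\beta}R_{l\gamma}\,\partial_i\partial_j\partial_le,\nonumber\\
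\tilde D_{\gamma|\alpha\beta}&=\textstyle\sum_{ijl}(R^{-1})_{\alpha i}(R^{-1})_{\beta j}R_{l\gamma}\,\partial_lD_{ij}.
\end{align}
At weak coupling $\tilde e=0$, $D_{ij}=n_i\delta_{ij}$ and $R_{i\alpha}=O_{i\alpha}\sqrt{n_i/c_\alpha}$. Equation (\ref{lexact}) then reduces to Eq.~(\ref{lweak}).

The quadratic term gives $-\sum_\alpha\pi T^2/6c_\alpha$. By power counting, only two contributions enter at order $T^4$. The first is the expectation value of the dimension-four operators, which is a constant times $T^4$. The second is the second order in $\Lambda$. Its diagram with a single line between the vertices is proportional to $\langle J^2\rangle^2$ and is also a pure $T^4$ term. What remains is
\begin{align}
\delta f&=-\frac1{12}\sum_{abc}\Lambda^2_{abc}\int dx\int_{-1/2T}^{1/2T}d\tau\,G_aG_bG_c,\label{sunset}\\
G_a&=\frac{1}{2\pi v_a^2}\frac{(\pi T)^2}{\sin^2\pi T\zeta_a},\qquad \zeta_a=\tau-\frac{ix}{v_a}.
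\end{align}

The integrand decays exponentially in $x$ and is singular only at the origin, where we cut it off at a microscopic time $1/T_0$. We expand it using $y^2/\sin^2y=1+y^2/3+y^4/15+\dots$. The terms of order $T^0$ and $T^2$ diverge as pure powers, and they are already included in the exact $e$ and $c_\alpha$. The term of order $T^4$ is $(\pi T)^4\Phi/[(2\pi)^3v_a^2v_b^2v_c^2]$, with
\begin{equation}
\Phi=\frac{\zeta_a^2}{15\zeta_b^2\zeta_c^2}+\frac1{9\zeta_a^2}+\text{cyclic permutations}.
\end{equation}
This function is even and homogeneous of degree $-2$. Its integral between the scales $1/T_0$ and $1/T$ is therefore $2\ln(T_0/T)\int dx\,\Phi|_{\tau=1}+O(1)$.

The integral over $x$ vanishes for any term whose poles all lie in one half-plane. This removes $\zeta_a^{-2}$, and it requires $b$ and $c$ to move in opposite directions. Take $a=\alpha+$, $b=\beta+$ and $c=\gamma-$. Then
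\begin{equation}
\zeta_a=\frac{c_\beta(c_\alpha+c_\gamma)\zeta_b+c_\gamma(c_\alpha-c_\beta)\zeta_c}{c_\alpha(c_\beta+c_\gamma)}.
\end{equation}
Only the cross term of $\zeta_a^2$ contributes. Since $\int dx/\zeta_b\zeta_c=2\pi c_\beta c_\gamma/(c_\beta+c_\gamma)$ at $\tau=1$, we obtain
\begin{equation}
\int dx\,\frac{\zeta_a^2}{\zeta_b^2\zeta_c^2}=-4\pi\frac{c_\beta^2c_\gamma^2}{c_\alpha^2}\,\Gamma_{\alpha\beta\gamma}.
\end{equation}
This term occurs twelve times in Eq.~(\ref{sunset}): three cyclic permutations, two orderings of $b,c$, and two mirror images. The result is again Eq.~(\ref{A}), now with the exact $c_\alpha$ and $\lambda_{\alpha\beta\gamma}$.

The Legendre transformation to fixed chemical potentials adds only a term quadratic in the $T^2$ correction. The equation of state is thus
\begin{align}
P(\mu,T)={}&P(\mu,0)+\frac{\pi T^2}6\sum_\alpha\frac1{c_\alpha}\nonumber\\
&-\mathcal A\,T^4\ln\frac{T_0}T+O(T^4).
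\label{main}
\end{align}
The specific heat per unit length correspondingly contains $-12\mathcal A\,T^3\ln(T_0/T)$. The $O(T^4)$ term depends on the dimension-four couplings and is not fixed by Eq.~(\ref{exact}).

Because $\lambda_{\alpha\beta\gamma}$ is symmetric in $\alpha,\beta$, we can combine terms in Eq.~(\ref{A}):
\begin{align}
\mathcal A={}&\frac{\pi^2}{15}\sum_{\alpha<\beta}\sum_\gamma
\frac{\lambda^2_{\alpha\beta\gamma}\,(c_\beta-c_\alpha)}{(c_\alpha+c_\gamma)^3(c_\beta+c_\gamma)^3}\nonumber\\
&\times\Big[\Big(1+\frac{c_\gamma}{c_\alpha}\Big)^4-\Big(1+\frac{c_\gamma}{c_\beta}\Big)^4\Big].
\label{Apos}
\end{align}
The bracket has the sign of $c_\beta-c_\alpha$. Hence $\mathcal A\geq0$, and $\mathcal A=0$ for a single species. For two species $\gamma$ equals $\alpha$ or $\beta$, and
\begin{equation}
\mathcal A=\frac{\pi^2}{960}\sum_{\alpha\neq\beta}
\frac{(\tilde e_{\alpha\beta\beta}-\tilde D_{\alpha|\beta\beta})^2}{c_\alpha^4c_\beta}\,h\Big(\frac{c_\alpha}{c_\beta}\Big),
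\label{A2}
\end{equation}
where
\begin{equation}
h(r)=\frac{(1-r)^2(1+3r)(1+2r+5r^2)}{(1+r)^3}.
\end{equation}

At weak coupling the squared factor in Eq.~(\ref{A2}) equals $t^2_{\alpha\beta\beta}c_\beta^2/c_\alpha$. Writing $O$ as a rotation gives
\begin{equation}
t_{122}^2+t_{211}^2=\frac{g_{12}^2(n_1+n_2)}{(c_1^2-c_2^2)^2}.
\end{equation}
Since $g_{12}\neq0$ also implies $c_1\neq c_2$, the logarithm is present for every $g_{12}\neq0$.

For the symmetric mixture at any coupling, let $\chi^{-1}=\partial^2e/\partial(n_1-n_2)^2$, so that $c_s^2=(n-4\rho_D)/\chi$. Only $(\alpha,\beta)=(d,s)$ contributes. Its vertex is
\begin{equation}
\tilde e_{dss}-\tilde D_{d|ss}=-c_s\sqrt{n/c_d}\;\partial_n\ln[\chi(n-4\rho_D)],
\end{equation}
and therefore
\begin{equation}
\mathcal A=\frac{\pi^2}{240}\frac{c_s}{nc_d^5}\Big[\frac{\partial\ln(\chi c_s)}{\partial\ln n}\Big]^2h\Big(\frac{c_d}{c_s}\Big).
\label{Asym}
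\end{equation}
The condition on backscattering reads $\Delta=\pi\chi c_s>3$ in this case. All quantities in Eq.~(\ref{Asym}) are ground-state properties of the kind computed in Refs.~\cite{Drag,Liquid}.

Equation (\ref{Apos}) also explains why this term does not appear in integrable gases. The Euler equations generated by $\mathcal H$ are
\begin{equation}
\partial_tJ_a+v_a\partial_xJ_a+\mathrm{sgn}(v_a)\sum_{bc}\Lambda_{abc}J_b\partial_xJ_c=0.
\end{equation}
Suppose that the velocities are distinct and that there are Riemann invariants $I_a=J_a+\frac12\sum w_{abc}J_bJ_c+\dots$, obeying $\partial_tI_a+V_a\partial_xI_a=0$. For $b,c\neq a$, the terms $J_b\partial_xJ_c$ and $J_c\partial_xJ_b$ require
\begin{equation}
\mathrm{sgn}(v_a)\Lambda_{abc}=(v_a-v_c)w_{abc}=(v_a-v_b)w_{abc}.
\end{equation}
For $v_b\neq v_c$ this forces $\Lambda_{abc}=0$. Every vertex in Eq.~(\ref{Apos}) then vanishes, and $\mathcal A=0$. In Bethe-ansatz gases the Fermi rapidities are such invariants \cite{Doyon}.

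\section{Quantum droplets}

Consider the symmetric mixture with $\delta g=g+g_{12}>0$ and $\epsilon=\delta g/g\ll1$. To leading order, $c_s^2=gn$ and $e=\delta g\,n^2/4-2c_s^3/3\pi$. The liquid has zero pressure at $n_0=16g^3/(9\pi^2\delta g^2)$ \cite{PA}, where
\begin{equation}
\frac{c_s}{n_0}=\frac{3\pi\epsilon}4,\qquad c_d^2=n_0e''(n_0)=\frac{n_0\,\delta g}8.
\end{equation}
The true $c_d$ is half its mean-field value. Using the latter in Eq.~(\ref{gauss}) therefore underestimates the density-mode terms by factors of 2 and 32.

The reason is that the spin loop in $\Pi_d$ is as large as the mean-field term. This loop contains no density line, so it can be summed into the dispersion, $E_d^2/k^2=n\,\delta g/2+k^2/4+\Pi_d(k)$. The remaining density loops are of relative order $c_d/n\sim\epsilon^{3/2}$. The spin loop is even in $u_3$, and setting $u_3=0$ changes its $k^2$ coefficient only at relative order $c_d^2/c_s^2\sim\epsilon$.

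We evaluate Eq.~(\ref{Pi}) in this limit, with $c_s=1$, $k_1+k_2=k>0$ and $\kappa=k/4$. For $0<k_1<k$ we have $W\simeq1$ and $\Omega\simeq k$, so this range gives
\begin{equation}
\int_0^kdk_1\,\frac{k_1k_2}{4k}=\frac23\kappa^2.
\end{equation}
The two remaining ranges contribute equally. In one of them we put $k_1=2\sinh(\theta+\phi)$, $k_2=-2\sinh(\theta-\phi)$ and $y=\cosh\theta$. Then $\sinh\phi=\kappa/y$, and
\begin{align}
\Omega&=2\sinh2\theta\cosh2\phi,\nonumber\\
W&=-\cosh2\theta-4\kappa^2,\nonumber\\
W^2-\Omega^2/4&=1+8\kappa^2+16\kappa^4/y^2,\nonumber\\
S_1S_2\,dk_1&=\frac{2(\sinh^2\theta-\sinh^2\phi)}{\cosh\theta\cosh\phi}\,d\theta.
\end{align}
The lower limit $\theta=\phi$ is $y_0\simeq1+\kappa^2/2$. Through order $\kappa^2$, the two ranges together give
\begin{align}
&(1+8\kappa^2)\int_{y_0}^\infty\frac{dy}{y^2}\Big[1-\frac{5\kappa^2}{2y^2}-\frac{\kappa^2}{y^2(y^2-1)}\Big]\nonumber\\
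&\qquad=1+\kappa^2\Big(8-\ln\frac2\kappa\Big).
\end{align}
The sum of the three ranges is $-2\pi n\Pi_d$. Restoring $c_s$ and absorbing the constant into $c_d^2$,
\begin{equation}
\frac{E_d^2}{k^2}=c_d^2+\frac{k^2}4\Big[1+\frac{c_s}{8\pi n}\Big(\ln\frac{8c_s}{|k|}-\frac{26}3\Big)\Big].
\end{equation}

The average of $\ln x$ with weight $x^3/(e^x-1)$ is $11/6-\gamma_E+\zeta'(4)/\zeta(4)$, where $\gamma_E$ is Euler's constant and $\zeta$ is Riemann's function. The free-energy density of the uniform liquid at $n_0$ and $T\ll c_d^2$ is therefore
\begin{align}
f={}&e-\frac{\pi T^2}6\Big(\frac1{c_d}+\frac1{c_s}\Big)\nonumber\\
&+\frac{\pi^3T^4}{120c_d^5}\Big[1+\frac{3\,\delta g}{32g}\ln\frac{T_*}T\Big]+\dots,
\label{drop}
\end{align}
with the exact velocities and
\begin{equation}
T_*=8c_sc_d\,e^{\gamma_E-21/2-\zeta'(4)/\zeta(4)}\simeq4.2\times10^{-4}\,c_sc_d.
\end{equation}
The terms omitted from the bracket are of order $\epsilon^{3/2}$ and $\epsilon^2\ln(c_s^2/T)$. The coefficient of the logarithm agrees with Eq.~(\ref{Asym}) for $\chi c_s\propto\sqrt n$ and $c_d/c_s\to0$.

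\section{Conclusion}

We have extended the finite-temperature equation of state of 1D Bose-Bose gases from one loop to two loops. The result reproduces the Lieb-Liniger energy, the classical transfer-operator pressure and the known superfluid drag in the corresponding limits.

The low-temperature expansion of a generic mixture is not a power series. At arbitrary coupling it contains a $T^4\ln T$ term of definite sign, whose coefficient is fixed by ground-state data. At weak coupling this term is a small correction, as Eq.~(\ref{drop}) shows, and it overtakes the Gaussian $T^4$ term only at exponentially low temperature. At intermediate coupling no small parameter suppresses it. A comparison of Eq.~(\ref{Asym}) with finite-temperature Monte Carlo data in that regime would test the prediction.

\begin{thebibliography}{99}
\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
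\bibitem{YY} C. N. Yang and C. P. Yang, J. Math. Phys. \textbf{10}, 1115 (1969).
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{47}, 1840 (1981).
\bibitem{CFT} H. W. J. Bl\"ote, J. L. Cardy, and M. P. Nightingale, Phys. Rev. Lett. \textbf{56}, 742 (1986); I. Affleck, \textit{ibid.} \textbf{56}, 746 (1986).
\bibitem{Petrov} D. S. Petrov, Phys. Rev. Lett. \textbf{115}, 155302 (2015).
\bibitem{PA} D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. \textbf{117}, 100401 (2016).
\bibitem{Chiquillo} E. Chiquillo, arXiv:1806.02889.
\bibitem{Drag} L. Parisi, G. E. Astrakharchik, and S. Giorgini, Phys. Rev. Lett. \textbf{121}, 025302 (2018).
\bibitem{Liquid} L. Parisi, G. E. Astrakharchik, and S. Giorgini, Phys. Rev. Lett. \textbf{122}, 105302 (2019).
\bibitem{Ota} M. Ota and G. E. Astrakharchik, arXiv:2005.10047.
\bibitem{Chen} R.-Y. Chen, Z. Liang, and Gao Xianlong, arXiv:2608.17473.
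\bibitem{Zhang} Y. Zhang, X. Ye, Z. Zhou, and Z. Liang, arXiv:2611.36819.
\bibitem{DeRosi} G. De Rosi, G. E. Astrakharchik, and P. Massignan, arXiv:2011.14353.
\bibitem{BZ} N. N. Bogoliubov and D. N. Zubarev, Zh. Eksp. Teor. Fiz. \textbf{28}, 129 (1955).
\bibitem{Vakarchuk} I. O. Vakarchuk and O. I. Hryhorchak, arXiv:1506.03987.
\bibitem{PS} R. G. Pereira and E. Sela, arXiv:0911.1391.
\bibitem{Recati} A. Recati and F. Piazza, arXiv:1609.01954.
\bibitem{Escobedo} M. A. Escobedo and C. Manuel, arXiv:1004.2567.
\bibitem{Chubukov} A. V. Chubukov, D. L. Maslov, and R. Saha, arXiv:0707.4422.
\bibitem{Takahashi} M. Takahashi, Prog. Theor. Phys. \textbf{53}, 386 (1975).
\bibitem{Scalapino} D. J. Scalapino, M. Sears, and R. A. Ferrell, Phys. Rev. B \textbf{6}, 3409 (1972).
\bibitem{Fil} D. V. Fil and S. I. Shevchenko, Phys. Rev. A \textbf{72}, 013616 (2005).
\bibitem{Doyon} B. Doyon, J. Dubail, R. Konik, and T. Yoshimura, Phys. Rev. Lett. \textbf{119}, 195301 (2017).
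\end{thebibliography}

\end{document}
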